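\documentclass{article}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{example}{Example}

\newcommand{\FO}{{\rm FO}}
\newcommand{\FOMon}{{\rm FO}({\sf Mon})}
\newcommand{\LTL}{{\rm LTL}}
\newcommand{\ACzero}{{\sf AC}^0}
\newcommand{\relu}{\operatorname{ReLU}}
\newcommand{\vb}{\mathbf{v}}

\title{First-Order Languages Accepted by\\
Hard Attention Encoders, without Kamp's Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short, self-contained proof of a theorem of Barcel\'o,
Kozachinskiy, Lin, and Podolskii: every language definable in first-order
logic with arbitrary unary numerical predicates is accepted by a transformer
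encoder with unique hard attention (UHAT). The known argument first converts
the formula into temporal logic, by Kamp's Theorem, and then simulates the
temporal operators. We show that this detour can be removed. One attention
pattern finds the least position that satisfies a given lower bound, and
substituting such positions for a variable eliminates its quantifier. The
same proof applies when the logic is extended with nondecreasing numerical
functions.
\end{abstract}

\section{Introduction}

Formal languages give a precise way of measuring what transformers
\cite{vaswani} can compute. One of the basic models in this area is the
\emph{unique hard attention transformer encoder} (UHAT), in which each
position reads from a single position of highest attention score. UHATs
accept only languages in the circuit class $\ACzero$ \cite{hao}. In the
other direction, Barcel\'o, Kozachinskiy, Lin, and Podolskii \cite{bklp}
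proved that they accept every language definable in $\FOMon$, first-order
logic with order and arbitrary unary numerical predicates. This covers, in
particular, all regular languages in $\ACzero$.

The difficulty in this theorem is a mismatch of arity. An encoder stores one
vector per position, whereas a subformula may speak about many positions at
once. In \cite{bklp} the mismatch is resolved by Kamp's Theorem \cite{kamp},
which replaces the sentence by a formula of linear temporal logic ($\LTL$),
all of whose subformulas are unary. The induction over quantifiers thus
takes place inside Kamp's Theorem, and the encoder is left to simulate the
operators \emph{next} and \emph{until}. \emph{Can an encoder handle the
quantifiers directly?}

We show that it can. Besides truth values, an encoder can store at position
$x$ another \emph{position} $\pi(x)$. Comparisons such as $\pi(x)<\rho(y)$
then describe relations between several positions using unary data only. If
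the stored maps are nondecreasing, every comparison of a quantified variable
$z$ with another variable is a lower or an upper bound on $z$. So if a
conjunction of such bounds and a unary condition has a witness, one is found
by taking the least position that meets the unary condition and the
strongest lower bound. This position is computed by one attention layer, and
it is again a nondecreasing function of a single variable. The whole proof
consists of this observation and one explicit attention score.

\paragraph{Related work.}
The proofs of the theorem that we know of all rest on a structure theorem
for first-order languages. The survey \cite{survey} follows \cite{bklp} in
using Kamp's Theorem. Yang, Chiang, and Angluin \cite{yca} characterize
\emph{masked} encoders. They also pass through $\LTL$, and give a second
route through the decomposition of counter-free automata. Kamp's Theorem has
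itself received simplified proofs, by Rabinovich \cite{rabinovich} and
recently by ten Cate and Gastin \cite{tencate}. These split a word into
intervals, and much of their work goes into showing that the resulting
normal form is closed under Boolean operations. Our normal form is closed
under them by definition. It need not be expressible by temporal operators,
and this freedom is the source of the saving.

Several ingredients come from earlier work. That colored linear orders
eliminate quantifiers once all definable colors and monotone relations are
named is known in model theory; see Simon \cite[Proposition~4.1]{simon} and,
for a version with function symbols, Acosta L\'opez \cite[Section~3]{acosta}.
This is the closest antecedent of our Proposition~\ref{prop:qe}. Replacing a
quantifier by finitely many test points is the method of Cooper
\cite{cooper} and of Ferrante and Rackoff \cite{fr}. Searching in one
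direction with an exponentially decaying positional encoding and a penalty
term is an idea of \cite{bklp}. The monotonicity of maximizers in
Lemma~\ref{lem:search} is a standard exchange argument \cite{topkis}, and
viewing an encoder as a straight-line program follows \cite{rasp,yca}. Our
contribution is to carry out the elimination inside the encoder, with
attention supplying the monotone test points.

\paragraph{Proviso.}
The proof of Theorem~\ref{thm:main} is given in full and uses none of the
results cited above. We work in the model of \cite{bklp}, with one head per
layer and no masking. The separate result of \cite{bklp} on average hard
attention is not considered here.

\section{Background notions and results}

\subsection{Transformer encoders}

A layer maps a sequence $\vb_0,\dots,\vb_{n-1}\in\mathbb{R}^d$ to a sequence
$\vb'_0,\dots,\vb'_{n-1}$. A \emph{UHAT} is a finite composition of layers
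of the following two kinds.

\paragraph{Standard layer.}
It is given by affine maps $A,B\colon\mathbb{R}^d\to\mathbb{R}^d$ and
$C\colon\mathbb{R}^{2d}\to\mathbb{R}^e$. It outputs
$\vb'_i=C(\vb_i,\vb_{j_i})$, where $j_i$ is the least $j\in\{0,\dots,n-1\}$
that maximizes $\langle A\vb_i,B\vb_j\rangle$. If $C$ ignores its second
argument, this is a position-wise affine map.

\paragraph{ReLU layer.}
It applies $\relu(x)=\max\{0,x\}$ to one fixed coordinate of every vector.

\subsection{Languages accepted by transformer encoders}

Let $\Sigma$ be a finite alphabet. Given an embedding
$f\colon\Sigma\to\mathbb{R}^d$ and a positional encoding
$p\colon\mathbb{N}\times\mathbb{N}\to\mathbb{R}^d$, a word
$\bar w=a_0\cdots a_{n-1}\in\Sigma^+$ is presented to the encoder as the
sequence of vectors $f(a_i)+p(i,n)$. A UHAT \emph{accepts}
$L\subseteq\Sigma^+$ if there are $f$, $p$, and a vector $\mathbf{t}$ such
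that the inner product of $\mathbf{t}$ with the output at position $0$ is
positive for all $\bar w\in L$ and negative for all
$\bar w\in\Sigma^+\setminus L$.

\subsection{First-order logic with unary numerical predicates}

A \emph{unary numerical predicate} $\Theta$ is an arbitrary family of
functions $\theta_n\colon\{0,\dots,n\}\to\{0,1\}$, for $n>0$. In a word
$a_0\cdots a_{n-1}$, variables range over the positions $0,\dots,n-1$. The
atomic formulas of $\FOMon$ are $x<y$, $x=y$, $P_a(x)$ (true if $a_x=a$),
and $\Theta(x)$ (true if $\theta_n(x)=1$). Formulas are built from them with
$\neg$, $\wedge$, and $\exists$, the other connectives and $\forall$ being
abbreviations. For a sentence $\phi$, we denote by $L(\phi)$ the set of
words in $\Sigma^+$ that satisfy it. Two formulas are \emph{equivalent} if
they agree on every word and every assignment of positions to variables.

\section{$\FOMon$ languages accepted by UHATs}

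\subsection{Main result}

\begin{theorem}[\cite{bklp}]\label{thm:main}
For every finite alphabet $\Sigma$ and every $\FOMon$ sentence $\phi$ over
$\Sigma$, the language $L(\phi)$ is accepted by a UHAT.
\end{theorem}

Fix $\phi$. From now on, formulas mention only numerical predicates that
occur in $\phi$. We let $f$ be a one-hot encoding and choose $p$ so that the
input vector at position $i$ consists of the truth values $P_a(i)$, for
$a\in\Sigma$, followed by
\[
i,\qquad 2^{-i},\qquad i\,2^{-i},\qquad\text{and}\qquad
\theta_n(i)\ \text{ for each $\Theta$ in $\phi$}.
\]

\subsection{Using quantifier elimination to prove the main result}

\paragraph{Features.}
We consider real-valued functions of a word and a position in it, and omit
the word from the notation. The \emph{features} form the smallest class of
such functions that contains the input coordinates, is closed under affine
combinations and $\relu$, and is closed under the following
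\emph{attention rule}: if $q,k,c,v$ are features, then so is
$v\circ\sigma$, where
\begin{equation}\label{eq:att}
\sigma(i)\ =\ \text{the least position $j$ that maximizes }\
q(i)\,k(j)+c(j).
\end{equation}

\begin{prop}\label{prop:compile}
For every feature $u$ there is a UHAT that outputs $u(0),\dots,u(n-1)$.
\end{prop}

\begin{proof}
Follow a derivation of $u$, appending one coordinate per step and keeping
the earlier ones. An affine combination is appended by a position-wise
affine map. For $\relu$, copy the coordinate and apply a ReLU layer to the
copy. For the attention rule, take $A\vb_i=(q(i),1,0,\dots,0)$ and
$B\vb_j=(k(j),c(j),0,\dots,0)$, and let $C$ append the coordinate $v$ of its
second argument to its first. Finally, project onto $u$.
\end{proof}

\paragraph{Tests and pointers.}
A \emph{test} is a feature with values in $\{0,1\}$, which we read as truth
values. A \emph{pointer} $\pi$ assigns to every word a \emph{nondecreasing}
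map from positions to positions, in such a way that $v\circ\pi$ is a feature
whenever $v$ is. The identity is a pointer, and compositions of pointers are
pointers. Taking input coordinates for $v$, we see that $\pi$, $2^{-\pi}$,
and $\pi\,2^{-\pi}$ are features for every pointer $\pi$.

\paragraph{Simple formulas.}
A \emph{simple formula} is a Boolean combination of \emph{atoms}
\[
P(x)\qquad\text{and}\qquad \pi(x)<\rho(y)+\delta,
\]
where $P$ is a test, $\pi$ and $\rho$ are pointers, $\delta\in\{0,1\}$, and
the variables $x,y$ may coincide. We use three facts about them.
\begin{enumerate}
\item[(a)] \emph{The negation of an atom is an atom.} The negations of the
two atoms above are $(1-P)(x)$ and $\rho(y)<\pi(x)+(1-\delta)$.
\item[(b)] \emph{Substituting $\sigma(y)$ for a variable, where $\sigma$ is
a pointer, keeps a formula simple.} Indeed, $P\circ\sigma$ is a test and
$\pi\circ\sigma$ is a pointer.
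\item[(c)] \emph{A simple formula in one variable defines a test.} The truth
value of $\pi(x)<\rho(x)+\delta$ is $\relu(m)-\relu(m-1)$ for the integer
$m=\rho(x)+\delta-\pi(x)$. Negation and conjunction are given by $1-P$ and
$\relu(P+Q-1)$.
\end{enumerate}

\begin{prop}\label{prop:qe}
Let $\bar x=(x_1,\dots,x_r)$ with $r\ge1$. Every $\FOMon$ formula with free
variables among $\bar x$ is equivalent to a simple formula with variables
among $\bar x$.
\end{prop}

Theorem~\ref{thm:main} follows at once. Regard $\phi$ as a formula in one
variable $x_1$. By Proposition~\ref{prop:qe} and (c), there is a test $P$
such that $P(0)=1$ if and only if $\bar w\in L(\phi)$. The UHAT that
Proposition~\ref{prop:compile} gives for $2P-1$ accepts $L(\phi)$, with
$\mathbf{t}=1$.

To prove Proposition~\ref{prop:qe} we need one attention pattern.

\begin{lemma}\label{lem:search}
Let $P$ be a test, $\rho$ a pointer, $\delta\in\{0,1\}$, and $b$ a
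nondecreasing feature with values in $\{0,1,2,\dots\}$. There is a pointer
$\sigma$ such that, for every word and position $i$, if some position $j$
satisfies
\begin{equation}\label{eq:good}
P(j)\ \wedge\ b(i)<\rho(j)+\delta,
\end{equation}
then $\sigma(i)$ is the least such $j$.
\end{lemma}

\begin{proof}
Let $\sigma(i)$ be the least $j$ that maximizes
\[
S(i,j)\ =\ \big(\rho(j)+\delta-b(i)\big)\,2^{-\rho(j)}\ +\ P(j)-1 .
\]
This is \eqref{eq:att} with $q=\delta-b$, $k=2^{-\rho}$, and
$c=\rho\,2^{-\rho}+P-1$. Hence $v\circ\sigma$ is a feature whenever $v$ is.

The first summand of $S(i,j)$ is at most $(\rho(j)+1)2^{-\rho(j)}\le1$, so
$S(i,j)>0$ exactly when \eqref{eq:good} holds. For such $j$ we have
$S(i,j)=2^{\delta-b(i)}\cdot m\,2^{-m}$, where $m=\rho(j)+\delta-b(i)$ is a
positive integer that is nondecreasing in $j$. Since $m\,2^{-m}$ is
nonincreasing on the positive integers, the least $j$ satisfying
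\eqref{eq:good}, if there is one, is the least maximizer.

It remains to check that $\sigma$ is nondecreasing, including where
\eqref{eq:good} has no solution. Suppose that $i<i'$ but
$j=\sigma(i)>\sigma(i')=j'$. Then $S(i,j)>S(i,j')$, because $j$ is the least
maximizer for $i$, and $S(i',j')\ge S(i',j)$. Adding the two inequalities
gives
\[
\big(q(i)-q(i')\big)\big(k(j)-k(j')\big)>0 .
\]
But $q$ and $k$ are nonincreasing, so the first factor is at least $0$ and
the second is at most $0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:qe}]
We use structural induction, for all $\bar x$ simultaneously. The formulas
$P_a(x)$, $\Theta(x)$, and $x<y$ are atoms, and $x=y$ is equivalent to
$\neg(x<y)\wedge\neg(y<x)$. Boolean connectives preserve simplicity.

Consider $\exists z\,\psi$, where after renaming $z$ is not in $\bar x$. By
induction and (a), $\psi$ is equivalent to a disjunction of conjunctions of
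atoms in $\bar x,z$. As $\exists$ distributes over disjunction, it suffices
to treat one conjunction $\gamma(\bar x,z)$. By (c), its atoms whose only
variable is $z$ can be merged into one test $P(z)$, with $P=1$ if there are
none. Each remaining atom that contains $z$ is, for some variable $y$ in
$\bar x$, either
\begin{itemize}
\item a \emph{lower bound} $\pi(y)<\rho(z)+\delta$, which stays true when
$z$ increases, or
\item an \emph{upper bound} $\pi(z)<\rho(y)+\delta$, which stays true when
$z$ decreases.
\end{itemize}
Let $\beta_1(y_1,z),\dots,\beta_h(y_h,z)$ be the lower bounds. If there are
none, take $h=1$ and $y_1=x_1$, and let $\beta_1$ be the true condition
$0<z+1$. For each $\ell$, Lemma~\ref{lem:search} gives a pointer
$\sigma_\ell$ such that $\sigma_\ell(y_\ell)$ is the least $z$ satisfying
$P(z)\wedge\beta_\ell(y_\ell,z)$, whenever such a $z$ exists. We claim that
\begin{equation}\label{eq:qe}
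\exists z\,\gamma(\bar x,z)\quad\Longleftrightarrow\quad
\bigvee_{\ell=1}^{h}\gamma\big(\bar x,\sigma_\ell(y_\ell)\big).
\end{equation}
The right-hand side is simple by (b), so the claim completes the induction.

The implication from right to left is clear. Conversely, fix a word and
values for $\bar x$, and suppose that $\gamma(\bar x,z)$ holds. Then each
$z_\ell=\sigma_\ell(y_\ell)$ satisfies $P$ and $\beta_\ell$, and
$z_\ell\le z$. Let $z^*$ be the largest of $z_1,\dots,z_h$. It satisfies
$P$. It satisfies every lower bound $\beta_\ell$, because $z^*\ge z_\ell$,
and every upper bound, because $z^*\le z$. The atoms without $z$ are
unaffected. Hence $\gamma(\bar x,z^*)$ holds.
\end{proof}

\begin{example}
Let $\sigma$ send a position to the next position labeled $a$, when there is
one. Then \eqref{eq:qe} turns $\exists z\,(x<z\wedge z<y\wedge P_a(z))$ into
\[
x<\sigma(x)\ \wedge\ \sigma(x)<y\ \wedge\ P_a(\sigma(x)).
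\]
If $x$ is quantified next, the first and third atoms merge into a test, and
the second is an upper bound on $x$. If $y$ is quantified instead, the
second atom is a lower bound on $y$. \qed
\end{example}

We make two remarks on the encoder just constructed. First, it uses only
rational numbers, and its positional encoding depends on $n$ only through
the predicates of $\phi$. Second, the tie-breaking rule is inessential. All
the attention scores that matter come from Lemma~\ref{lem:search}, so they
are integer multiples of $2^{-n}$. If we add the coordinate $i\,4^{-n}$ to
the positional encoding and subtract $j\,4^{-n}<2^{-n}$ from $S(i,j)$, the
least maximizer becomes the only one.

\subsection{An application of the proof}

A \emph{nondecreasing numerical function} $g$ is a family of nondecreasing
maps $g_n\colon\{0,\dots,n-1\}\to\{0,\dots,n-1\}$. It gives rise to a binary
atomic formula $y=g(x)$, true in a word of length $n$ if $y=g_n(x)$.

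\begin{corollary}
Theorem~\ref{thm:main} remains true for $\FOMon$ extended with arbitrary
nondecreasing numerical functions.
\end{corollary}

\begin{proof}
Add $g_n(i)$ to the positional encoding, for each $g$ in the sentence.
Lemma~\ref{lem:search} with $P=1$, $\rho$ the identity, $\delta=1$, and
$b=g$ yields $\sigma=g$. Thus $g$ is a pointer, and $y=g(x)$ is equivalent
to the simple formula $g(x)<y+1\wedge y<g(x)+1$. The rest of the proof is
unchanged.
\end{proof}

For instance, the function $g_n(i)=\min\{i+\lfloor n/2\rfloor,\,n-1\}$,
together with unary predicates for ``$n$ is even'' and ``$i<n/2$'', lets us
define $\{\bar u\bar u\mid\bar u\in\Sigma^+\}$. For $|\Sigma|\ge2$ this
language is not definable in $\FOMon$. Otherwise, since $\FO$ defines only
regular languages, it would be recognized by a deterministic finite
automaton that reads each letter along with the values of the predicates.
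For each length, the state after the first half would have to determine that
half, which is impossible for long words. That UHATs go beyond $\FOMon$ was
already known from the example of palindromes; see \cite{survey}.

\section{Conclusions and future work}

We have shown that UHATs accept all $\FOMon$ languages by an induction on
first-order formulas themselves. Nondecreasing pointers take the place of
temporal logic, and the equivalence \eqref{eq:qe} takes the place of Kamp's
Theorem.

We have made no attempt to economize on resources, which suggests two
questions. Each quantifier calls for a disjunctive normal form, so our bound
on the number of layers is not elementary in the size of $\phi$. How many
layers are really needed? Also, like the encoding of \cite{bklp}, ours
separates positions by exponentially small amounts. Does
Theorem~\ref{thm:main} hold for unmasked encoders whose numbers have
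$O(\log n)$ bits?

\end{document}
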